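\documentclass[english]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\norm[1]{\Vert#1\Vert}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A characterization of partial calmness for smooth upper level objectives
with applications to linearly and quadratically structured bilevel optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

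\begin{abstract}
Partial calmness is the standard hypothesis behind the optimal value approach to
bilevel optimization. It is usually derived from a Lipschitzian error bound such as
R-regularity of the lower level solution mapping, although bounds of this kind fail
already for linear lower level problems with parameter-dependent costs.
We determine what is really needed when the upper level objective has a Lipschitz
continuous gradient. Partial calmness holds uniformly for these objectives if and only if
each almost feasible point is almost a barycenter of feasible points with small variance.
For convex quadratic lower level problems, we prove that this property is equivalent to
Guignard's condition at all nearby points, so that affine objectives decide the question
for all smooth ones. We also characterize partial calmness of each individual
linear-quadratic bilevel program by a first-order condition.
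As applications, partial calmness is shown to hold for all price-setting problems with
polyhedral constraints and for almost every lower level problem which is linear in the
lower level variable. Finally, among linearly perturbed convex semialgebraic lower level
problems, only the polyhedral ones are partially calm for all smooth objectives.
\end{abstract}

\noindent\textbf{MSC:} 49J53, 90C30, 90C31, 90C33

\section{Introduction}\label{sec:introduction}

Many optimality conditions and algorithms in bilevel optimization rest on the exactness of
a single penalty term. To be precise, consider the parametric optimization problem
\begin{equation}\label{eq:P}\tag{P$(x)$}
	\min_y\{f(x,y)\,|\,y\in\Gamma(x)\}
\end{equation}
with optimal value $\varphi(x)$ and solution set $S(x)$, as well as the bilevel program
\begin{equation}\label{eq:BPP}\tag{BPP}
	\min_{x,y}\{F(x,y)\,|\,x\in X,\ y\in S(x)\}.
\end{equation}
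Following \cite{YeZhu1995}, one calls \eqref{eq:BPP} \emph{partially calm} at a local
minimizer if this point stays locally optimal after the constraint $y\in S(x)$ has been
relaxed to $y\in\Gamma(x)$ and a multiple of the gap $f(x,y)-\varphi(x)$ has been added to $F$.
In this paper, we ask when that happens.

The classical sufficient condition is the presence of uniformly weak sharp minima, i.e., of
an estimate
\begin{equation}\label{eq:UWSM}
	\dist(y,S(x))\leq\kappa\,(f(x,y)-\varphi(x))\qquad(y\in\Gamma(x)).
\end{equation}
It holds for linear programs with perturbed right-hand side, see
\cite{MehlitzMinchenkoZemkoho2021,YeZhu1995}. Mehlitz and Minchenko
\cite{MehlitzMinchenko2022} obtained a local version from R-regularity of $S$, which they
derived from the relaxed constant positive linear dependence constraint qualification.
On the other hand, partial calmness is known to be restrictive, see \cite{HenrionSurowiec2011}.
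It was claimed in \cite[Theorem~4.2]{DempeZemkoho2013} to hold whenever
\eqref{eq:P} is linear in $y$, but this was refuted in \cite{MehlitzMinchenkoZemkoho2021}.
The genericity result of \cite{KeYaoYeZhang2022} concerns scalar $x$ and a different program,
in which lower level stationarity is kept as an additional constraint.

Estimate \eqref{eq:UWSM} yields partial calmness for every locally Lipschitz continuous $F$, and
a Lipschitzian error bound cannot be avoided for this class of objectives.
However, \eqref{eq:UWSM} forces $S$ to be lower semicontinuous wherever $f-\varphi$ and $\Gamma$
are continuous. Thus, it excludes the typical situation where a change of prices makes the
follower switch to another vertex. We show that much less is needed if $\nabla F$ is Lipschitz
continuous. Our results are the following.
\begin{itemize}
\item A \emph{barycentric error bound} is necessary and sufficient for partial calmness to hold
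	uniformly for all such objectives (Theorem~\ref{thm:general}).
\item If the gap is piecewise quadratic, this bound, partial calmness for all smooth
	objectives, partial calmness for all affine objectives at nearby points, and Guignard's
	condition at nearby points are equivalent (Theorem~\ref{thm:PQ}).
	For a given quadratic $F$, partial calmness is equivalent to a first-order condition
	(Theorem~\ref{thm:quadratic}). Both results cover all convex quadratic lower level problems
	with affinely perturbed linear cost term and right-hand side, and polyhedral $X$.
\item Price-setting problems with polyhedral constraints, including mixed-integer ones,
	are partially calm for all smooth objectives (Corollary~\ref{cor:pricing}).
\item The refuted claim of \cite{DempeZemkoho2013} is true for almost all lower level data and
	all smooth objectives simultaneously, in any dimension and without assuming a lower level
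	constraint qualification (Theorem~\ref{thm:generic}).
\item For linearly perturbed convex semialgebraic lower level problems, polyhedrality is also
	necessary (Theorem~\ref{thm:converse}).
\end{itemize}

Let us comment on further related work. The quantity in our error bound is a truncated
proximal hull, see \cite[Example~1.44]{RockafellarWets1998}. Such hulls are known to provide
exact penalties in sparse and low-rank optimization, see
\cite{Carlsson2019,SoubiesBlancFeraudAubert2017}, and related envelopes are applied to
complementarity constraints in \cite{WangThemelisMarkovskyPatrinos2025}.
We therefore regard Theorem~\ref{thm:general} as an adaptation of a known duality.
Our main contribution is to decide when the lower level gap dominates this hull.
Exact penalization of gap functions and complementarity products has been established under
stability assumptions, for special objectives such as bilinear or multi-affine ones, or under
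second-order sufficient conditions, see
\cite{HuLiu2022,LabbeMarcotteSavard1998,MarcotteZhu1996,RalphWright2004}.
Our results on arbitrary smooth objectives need none of these assumptions.
Theorem~\ref{thm:PQ} may be read as a counterpart, for exact penalization, of the theorem of
\cite{GouldTolle1971} that Guignard's condition is the weakest constraint qualification.

We proceed as follows. Section~\ref{sec:preliminaries} fixes the notation and collects two facts on
polyhedral sets. In Section~\ref{sec:characterization}, we introduce the barycentric error bound,
characterize it for piecewise quadratic gaps, and verify it for complementarity systems.
Section~\ref{sec:applications} applies these findings to particular lower level problems.
Some concluding comments are given in Section~\ref{sec:conclusions}.

\section{Notation and preliminaries}\label{sec:preliminaries}

\subsection{Basic notation}

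We use the Euclidean norm $\norm{\cdot}$ and write $\mathbb B_\varepsilon(z)$ for the closed
$\varepsilon$-ball around $z$. A \emph{polyhedron} is an intersection of finitely many closed
half-spaces, and a \emph{polyhedral set} is a finite union of polyhedra. A function is
\emph{quadratic} if it is a polynomial of degree at most two, and it is of class $C^{1,1}$ if its
gradient is locally Lipschitz continuous. All random vectors in this paper take only finitely many
values, so that expectations $\E$ are convex combinations. The letter $C$ denotes positive constants
which do not depend on the point under consideration.

\begin{lemma}\label{lem:zero_set}
If a quadratic function $q$ is nonnegative on a polyhedral set, then its zeros in this set form a
polyhedral set.
\end{lemma}
\begin{proof}
It suffices to consider a polyhedron. For each of its finitely many faces $\Phi$, the set
$E_\Phi:=\{z\in\Phi\,|\,\nabla q(z)\perp\Phi-\Phi\}$ is a polyhedron on which $q$ is constant.
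A zero in the relative interior of $\Phi$ minimizes $q$ over $\Phi$ and, thus, belongs to $E_\Phi$.
Hence, the zero set is a union of some of the sets $E_\Phi$.
\end{proof}

The next result is standard, see \cite[Chapters~2 and~3]{RourkeSanderson1972}.
One triangulates such that the given subsets are subcomplexes and passes to the
barycentric subdivision.

\begin{lemma}\label{lem:triangulation}
Let $P_1,\ldots,P_s$ be polyhedral subsets of a compact polyhedral set $P$. Then $P$ has a finite
triangulation such that each $P_l$ is a union of simplices and meets each simplex in a
(possibly empty) face.
\end{lemma}

\subsection{Partial calmness}

We write $z=(x,y)\in\R^n\times\R^m$ and define
\begin{align*}
	\Omega&:=\{(x,y)\,|\,x\in X,\ y\in\Gamma(x),\ \varphi(x)>-\infty\},\\
	r(z)&:=f(x,y)-\varphi(x)\geq 0\quad(z\in\Omega),
	\qquad Z:=\{z\in\Omega\,|\,r(z)=0\}.
\end{align*}
Thus, $Z$ is the feasible set of \eqref{eq:BPP}. Points where $\varphi(x)=-\infty$ have an infinite
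gap and are irrelevant for penalization. By \cite[Proposition~3.3]{YeZhu1995}, the following
definition agrees with the original one for continuous $F$.

\begin{definition}
Let $\bar z$ be a local minimizer of $F$ over $Z$. We say that \eqref{eq:BPP} is
\emph{partially calm} at $\bar z$ if $\bar z$ is a local minimizer of $F+\kappa r$ over $\Omega$
for some $\kappa>0$.
\end{definition}

For $F:=-\dist(\cdot,Z)$, partial calmness is the error bound $\dist(z,Z)\leq\kappa r(z)$.
This explains why such a bound is indispensable if all Lipschitz continuous objectives are admitted.

\section{A characterization of partial calmness}\label{sec:characterization}

The bilevel structure plays no role in this section. The results hold for any set $\Omega$ and any
function $r\colon\Omega\to[0,\infty)$ with nonempty zero set $Z$.

\subsection{The barycentric error bound}

\begin{definition}\label{def:BEB}
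For a point $z$, we set
\[
	\Delta(z):=\inf\bigl\{\norm{\E W-z}+\E\norm{W-z}^2\,\big|\,
	W\text{ is a random vector with values in }Z\bigr\}.
\]
The \emph{barycentric error bound} holds at $\bar z\in Z$ if there are $\kappa>0$ and a
neighborhood $V$ of $\bar z$ such that $\Delta(z)\leq\kappa r(z)$ for all $z\in\Omega\cap V$.
\end{definition}

Whenever $\dist(z,Z)\leq 1$, we have $\dist(z,Z)^2\leq\Delta(z)\leq 2\dist(z,Z)$, where the upper
estimate comes from constant vectors $W$. Particularly, the local version of \eqref{eq:UWSM}
implies the barycentric error bound.

\begin{lemma}\label{lem:duality}
For each $z$, we have
$\Delta(z)=\max\{\dist(a,Z)^2-\norm{a-z}^2\,|\,a\in\mathbb B_{1/2}(z)\}$.
\end{lemma}
\begin{proof}
The pairs $(\E W-z,\E\norm{W-z}^2)$ form a convex set, and
$\norm{u}=\max_{\norm{\xi}\leq 1/2}(-2\xi^\top u)$ holds for all $u$.
Applying the minimax theorem \cite{Sion1958} to a bi-affine function on the product of this
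convex set and a compact ball, we find
\[
	\Delta(z)=\max_{\norm{\xi}\leq 1/2}\inf_W\bigl(\E\norm{W-z-\xi}^2-\norm{\xi}^2\bigr).
\]
The inner infimum equals $\dist(z+\xi,Z)^2-\norm{\xi}^2$.
\end{proof}

\begin{theorem}\label{thm:general}
For $\bar z\in Z$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The barycentric error bound holds at $\bar z$.
\item[(b)] There are $\kappa>0$ and a neighborhood $V$ of $\bar z$ such that each differentiable
	function $F$ whose gradient is Lipschitz continuous with modulus $\ell$ satisfies
	\[
		\forall z\in\Omega\cap V\colon\quad
		\inf\nolimits_Z F\leq F(z)+\kappa\max\{\norm{\nabla F(z)},\ell/2\}\,r(z).
	\]
\item[(c)] There are $\kappa>0$ and a neighborhood $V$ of $\bar z$ such that
	\[
		\forall a\in\mathbb B_1(\bar z)\ \forall z\in\Omega\cap V\colon\quad
		\dist(a,Z)^2\leq\norm{z-a}^2+\kappa r(z).
	\]
\end{enumerate}
In this case, \eqref{eq:BPP} is partially calm at $\bar z$ for each $F$ of class $C^{1,1}$
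for which $\bar z$ is a local minimizer.
\end{theorem}
\begin{proof}
For each random vector $W$ with values in $Z$, we have
\[
	\inf\nolimits_ZF\leq\E F(W)\leq F(z)+\nabla F(z)^\top(\E W-z)+\tfrac\ell2\E\norm{W-z}^2.
\]
This shows (a)$\Longrightarrow$(b). In the remaining implications, we may assume
$V\subset\mathbb B_{1/2}(\bar z)$. Then (c) follows from (b) with $F:=\norm{\cdot-a}^2$, and (a)
follows from (c) by Lemma~\ref{lem:duality}.

For the final assertion, choose $\delta>0$ such that $F\geq F(\bar z)$ on
$Z\cap\mathbb B_\delta(\bar z)$. On $\mathbb B_\delta(\bar z)$, let $\nabla F$ be bounded by $M$ and
Lipschitz continuous with modulus $\ell$. Set $M':=\max\{\ell/2,4M/\delta\}$,
fix $z\in\Omega\cap V\cap\mathbb B_{\delta/2}(\bar z)$, and define
\[
	q(w):=F(z)+\nabla F(z)^\top(w-z)+M'\norm{w-z}^2.
\]
On $\mathbb B_\delta(\bar z)$, we have $q\geq F$. For $w$ outside of this ball, we have
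$\norm{w-z}\geq\delta/2$ and, thus,
$q(w)\geq F(\bar z)-2M\norm{w-z}+M'\norm{w-z}^2\geq F(\bar z)$.
Hence, $\inf_Zq\geq F(\bar z)$, and (b) applied to $q$ gives
$F(\bar z)\leq F(z)+\kappa\max\{M,M'\}r(z)$.
\end{proof}

The subsequent example shows the mechanism. It also shows that the class $C^{1,1}$ cannot be
replaced by a larger H\"older class.

\begin{example}\label{ex:basic}
Consider the lower level problem $\min_y\{xy\,|\,0\leq y\leq 1\}$ with $X:=\R$.
Near $\bar z:=(0,0)$, the set $Z$ consists of the two nonnegative half-axes.
We have $r(t,t)=t^2$ and $\dist((t,t),Z)=t$ for small $t>0$, so no Lipschitzian error bound holds.
For small $x,y>0$, let $W$ be $(x+y,0)$ with probability $x/(x+y)$ and $(0,x+y)$ otherwise. Then
\begin{equation}\label{eq:coin}
	\E W=(x,y),\qquad\E\norm{W-(x,y)}^2=2xy.
\end{equation}
For $x<0$, we have $r(x,y)=|x|(1-y)$ and may choose $W:=(0,y)$.
Thus, the barycentric error bound holds at $\bar z$.
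On the other hand, for $\varepsilon\in(0,1)$, the function
$F(x,y):=-xy\norm{(x,y)}^{-\varepsilon}$ has a H\"older continuous gradient with exponent
$1-\varepsilon$ and vanishes on $Z$ near $\bar z$. The points $(t,t)$ show that partial calmness fails
for this objective.
\end{example}

\subsection{Piecewise quadratic gaps}

Throughout this subsection, we postulate the following.
\begin{itemize}
\item[\textbf{(PQ)}] The set $\Omega$ is a finite union of polyhedra, on each of which $r$ agrees
	with a quadratic function.
\end{itemize}
By Lemma~\ref{lem:zero_set}, $Z$ is a polyhedral set. For $w\in Z$, we introduce the tangent cone and
the linearized cone
\begin{align*}
	T(w)&:=\{d\,|\,w+td\in Z\text{ for all small }t>0\},\\
	L(w)&:=\{d\,|\,w+td\in\Omega\text{ for all small }t>0,\ r(w+td)=O(t^2)\}.
\end{align*}
Near $w$, the sets $Z$ and $w+T(w)$ coincide, and $\conv T(w)$ is a closed convex cone.
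\emph{Guignard's condition} at $w$ reads
\begin{equation}\label{eq:G}\tag{G}
	L(w)\subset\conv T(w).
\end{equation}
Only finitely many different pairs $(T(w),L(w))$ occur near a given point, as we will see below.
Our first main result is the following.

\begin{theorem}\label{thm:PQ}
Let \textup{\textbf{(PQ)}} hold and fix $\bar z\in Z$. Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] For each $F$ of class $C^\infty$ for which $\bar z$ is a local minimizer,
	\eqref{eq:BPP} is partially calm at $\bar z$.
\item[(b)] There is a neighborhood of $\bar z$ such that, for each affine $F$,
	\eqref{eq:BPP} is partially calm at all its local minimizers in this neighborhood.
\item[(c)] Condition \eqref{eq:G} holds at all points $w\in Z$ in a neighborhood of $\bar z$.
\item[(d)] The barycentric error bound holds at $\bar z$.
\end{enumerate}
In this case, \textup{(a)} holds for all $F$ of class $C^{1,1}$.
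\end{theorem}

In preparation of the proof, fix a compact cube $B$ with center $\bar z$. We apply
Lemma~\ref{lem:triangulation} to $\Omega\cap B$, taking as subsets $\{\bar z\}$, $Z\cap B$, and the
intersections of $B$ with the polyhedra from \textbf{(PQ)}.
Let $\sigma$ be a simplex with vertices $v_0,\ldots,v_k$, and set
\[
	I_\sigma:=\{i\,|\,v_i\in Z\},\qquad J_\sigma:=\{j\,|\,v_j\notin Z\}.
\]
Then $\sigma\cap Z$ is the face spanned by $v_i$, $i\in I_\sigma$.
In the barycentric coordinates $t_0,\ldots,t_k$ of $\sigma$, we can write
$r=\sum_{i,j}q_{ij}t_it_j$ with a symmetric matrix $(q_{ij})$. For $i\in I_\sigma$ and any $j$, we have
$q_{ii}=0$ and
\begin{equation}\label{eq:edge}
	r((1-t)v_i+tv_j)=2t(1-t)q_{ij}+t^2q_{jj}\qquad(0\leq t\leq 1).
\end{equation}
Hence, $q_{ij}\geq 0$, with equality if $j\in I_\sigma$. Moreover, $r$ is positive on the compact face
spanned by $v_j$, $j\in J_\sigma$. As there are only finitely many simplices, we find $\gamma>0$ such
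that, on each $\sigma$,
\begin{equation}\label{eq:lower_bound}
	r\geq\gamma\Bigl(\tau^2+\sum_{j\in J_\sigma}t_j\mu_j\Bigr),
	\qquad\text{where}\quad
	\tau:=\sum_{j\in J_\sigma}t_j,\quad
	\mu_j:=\sum_{i\in I_\sigma,\ q_{ij}>0}t_i.
\end{equation}

The \emph{carrier} of a point is the smallest simplex containing it. Let $w\in Z$ belong to the interior
of $B$. A direction $d$ points from $w$ into $\Omega$ if and only if it is parallel to a simplex
$\sigma\ni w$ and the associated increments $\delta_j$ of the barycentric coordinates are nonnegative
for all vertices outside of the carrier of $w$. In this case, we have
\begin{equation}\label{eq:derivative}
	r(w+td)=2t\sum_{i\in I_\sigma}\sum_{j\in J_\sigma}q_{ij}\,t_i(w)\,\delta_j+O(t^2),
\end{equation}
and all terms of the double sum are nonnegative. The directions in $T(w)$ are those for which $\sigma$
can be chosen in $Z$. Consequently, $T(w)$ and $L(w)$ depend only on the carrier of $w$.

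\begin{proof}[Proof of Theorem~\ref{thm:PQ}]
We may assume $\bar z=0$. All points of $\Omega$ close to $0$ have a carrier with vertex $0$, and each such
carrier has relative interior points arbitrarily close to $0$. Thus, (c) means that \eqref{eq:G} holds at
all $w\in Z$ whose carrier has the vertex $0$.

(d)$\Longrightarrow$(a),(b): The barycentric error bound persists at all points of $Z$ near $0$.
Hence, these implications and the final assertion follow from Theorem~\ref{thm:general}.

(b)$\Longrightarrow$(c): Suppose that $d\in L(w)\setminus\conv T(w)$. By separation, we find $\xi$ with
\begin{equation}\label{eq:separation}
	\xi^\top d<0\qquad\text{and}\qquad\forall d'\in T(w)\colon\ \xi^\top d'\geq 0.
\end{equation}
Then $w$ is a local minimizer of $F(z):=\xi^\top z$ over $Z$. For each $\kappa$, however, we have
$F(w+td)+\kappa r(w+td)<F(w)$ for small $t>0$.

(a)$\Longrightarrow$(c): Let $w\in Z$ have a carrier with vertex $0$, and let $d\in L(w)$ and $\xi$ satisfy
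\eqref{eq:separation}. If $w=0$, the previous argument contradicts (a). Otherwise, the points $\rho w$,
$0<\rho\leq 1$, all have the same carrier. Due to $\pm w\in T(w)$, we have $\xi^\top w=0$.
Thus, $\xi^\top z\geq 0$ for all $z\in Z$ close to $\rho w$. Since $Z$ coincides with a cone near $0$,
we find an open cone $\mathcal C\ni w$ such that $\xi^\top z\geq 0$ for all $z\in Z\cap\mathcal C$ near $0$.
Choose a smooth function $\chi\geq 0$ on the unit sphere which is supported in $\mathcal C$ and positive
at $w/\norm w$. Then
\[
	F(z):=e^{-1/\norm z}\,\chi(z/\norm z)\,\xi^\top z,\qquad F(0):=0,
\]
defines a function of class $C^\infty$ for which $0$ is a local minimizer over $Z$.
For $0<\rho\leq 1$, we have $F(\rho w)=0$, $\nabla F(\rho w)^\top d<0$, and $d\in L(\rho w)$.
Hence, for each $\kappa$, the function $F+\kappa r$ takes negative values at points of $\Omega$
arbitrarily close to $0$. This contradicts (a).

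(c)$\Longrightarrow$(d): We consider only simplices with vertex $v_0=0$ and proceed in three steps.

\emph{Step 1: finitely many tangent directions.}
Call a triplet $(\sigma,K,j)$ admissible if $K\subset I_\sigma\setminus\{0\}$, $j\in J_\sigma$, and
$q_{ij}=0$ for all $i\in K\cup\{0\}$. Let $\hat w$ be a relative interior point of the face spanned by
$0$ and $v_i$, $i\in K$. By \eqref{eq:derivative}, we have $v_j\in L(\hat w)$, so \eqref{eq:G} yields
a convex combination
\begin{equation}\label{eq:convex_combination}
	v_j=\sum\nolimits_l\beta_ld_l,\qquad d_l\in T(\hat w).
\end{equation}
Each $d_l$ is a linear combination of the nonzero vertices of a simplex $\sigma_l\subset Z$ which
contains this face, and only the vertices $v_i$, $i\in K$, can have negative coefficients.
We fix such representations for the finitely many admissible triplets. Let $C_0\geq 1$ be an upper
bound for the sum of the absolute values of the coefficients of each $d_l$.

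\emph{Step 2: a single vertex outside of $Z$.}
Each $z\in\Omega$ sufficiently close to $0$ lies in a simplex $\sigma$ with vertex $0$ and can be written as
\[
	z=\sum\nolimits_{i\geq 1}t_iv_i,\qquad\sum\nolimits_{i\geq 1}t_i\leq\eta:=1/(4C_0).
\]
We may assume $z\notin Z$, i.e., $\tau>0$ in the notation of \eqref{eq:lower_bound}. Define
\[
	w:=\sum\nolimits_{i\in I_\sigma\setminus\{0\}}t_iv_i\in Z,
	\qquad m_j:=\mu_j+2C_0\tau\quad(j\in J_\sigma).
\]
We claim that, for each $j\in J_\sigma$, there is a random vector $W_j$ with values in $Z$ such that
\begin{equation}\label{eq:claim}
	\norm{\E W_j-w-\tau v_j}+\E\norm{W_j-w}^2\leq C\tau m_j.
\end{equation}
If $q_{0j}>0$, then $m_j\geq t_0\geq 3/4$, and $W_j:=w$ satisfies \eqref{eq:claim}.
Thus, let $q_{0j}=0$, so that $m_j\leq 3C_0\eta$. We discard all coordinates of $w$ which do not exceed $m_j$:
\[
	K:=\{i\in I_\sigma\setminus\{0\}\,|\,t_i>m_j\},\qquad w':=\sum\nolimits_{i\in K}t_iv_i.
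\]
Then $\norm{w-w'}\leq Cm_j$. For $i\in K$, we have $t_i>\mu_j$, which forces $q_{ij}=0$.
Hence, $(\sigma,K,j)$ is admissible, and \eqref{eq:convex_combination} is available. Set
\[
	\varepsilon:=m_j/C_0,\qquad\theta:=\tau/\varepsilon\leq 1/2,\qquad
	w'':=w+\tfrac{\theta}{1-\theta}(w-w').
\]
The coefficients of $w'+\varepsilon d_l$ with respect to the nonzero vertices of $\sigma_l$ are nonnegative
because of $t_i>\varepsilon C_0$ for $i\in K$, and their sum is at most $\eta+m_j\leq 1$.
Therefore, $w'+\varepsilon d_l\in\sigma_l\subset Z$. Similarly, the coefficients of $w''$ are nonnegative
with sum at most $2\eta$, so that $w''\in\sigma\cap Z$.
Let $W_j$ be $w'+\varepsilon d_l$ with probability $\theta\beta_l$ and $w''$ with probability $1-\theta$. Then
\[
	\E W_j=\theta(w'+\varepsilon v_j)+(1-\theta)w+\theta(w-w')=w+\tau v_j
\]
and $\E\norm{W_j-w}^2\leq C(\theta+\theta^2)m_j^2\leq C\tau m_j$. This proves \eqref{eq:claim}.

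\emph{Step 3: mixing.}
We have $z=\sum_{j\in J_\sigma}(t_j/\tau)(w+\tau v_j)$ and $\norm{z-w}\leq C\tau$.
Choose $j\in J_\sigma$ with probability $t_j/\tau$, independently of the vectors $W_j$, and set $W:=W_j$.
From \eqref{eq:claim} and \eqref{eq:lower_bound}, we infer
\[
	\Delta(z)\leq\norm{\E W-z}+2\E\norm{W-w}^2+2\norm{w-z}^2
	\leq C\Bigl(\tau^2+\sum_{j\in J_\sigma}t_jm_j\Bigr)\leq Cr(z).\qedhere
\]
\end{proof}

If \eqref{eq:G} fails, partial calmness depends on the objective. For quadratic objectives, it can
still be decided by first-order information.

\begin{theorem}\label{thm:quadratic}
Let \textup{\textbf{(PQ)}} hold, let $F$ be quadratic, and let $\bar z$ be a local minimizer of \eqref{eq:BPP}.
Then \eqref{eq:BPP} is partially calm at $\bar z$ if and only if all $w\in Z$ with $F(w)=F(\bar z)$ in some
neighborhood of $\bar z$ satisfy
\begin{equation}\label{eq:first_order}
	\forall d\in L(w)\colon\quad\nabla F(w)^\top d\geq 0.
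\end{equation}
\end{theorem}
\begin{proof}
We may assume $F(\bar z)=0$. Under partial calmness, all such points $w$ near $\bar z$ are local
minimizers of $F+\kappa r$ over $\Omega$, and \eqref{eq:first_order} follows.

Conversely, choose the cube $B$ so small that $F\geq 0$ on $Z\cap B$ and \eqref{eq:first_order} holds on
$Z_0:=\{w\in Z\cap B\,|\,F(w)=0\}$. By Lemma~\ref{lem:zero_set}, $Z_0$ is polyhedral, so we may include it among
the subsets used for the triangulation. On a simplex $\sigma$, write $F=\sum_{i,j}p_{ij}t_it_j$ with
a symmetric matrix $(p_{ij})$, and set $O:=\{i\,|\,v_i\in Z_0\}$.

Let $i\in O$, and let $j$ be arbitrary. If $q_{ij}=0$, then \eqref{eq:edge} gives $v_j-v_i\in L(v_i)$ and, thus,
$2p_{ij}=\nabla F(v_i)^\top(v_j-v_i)\geq 0$. Otherwise, $q_{ij}>0$.
In both cases, $p_{ij}+\kappa q_{ij}\geq 0$ for large $\kappa$.
The face spanned by $v_j$, $j\notin O$, is compact and disjoint from $Z_0$, so $F$ is positive at all
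zeros of $r$ in this face. Hence, $F+\kappa r$ is positive on this face for large $\kappa$, i.e.,
$\sum_{i,j\notin O}(p_{ij}+\kappa q_{ij})t_it_j\geq 0$ for all $t\geq 0$.
Altogether, $F+\kappa r\geq 0$ on $\sigma$. The largest of the finitely many constants $\kappa$ works on
all of $\Omega\cap B$.
\end{proof}

\subsection{Complementarity systems}

For twice continuously differentiable vector functions $e$, $u$, $G$, and $H$, consider the system
\begin{subequations}\label{eq:CC}
\begin{align}
	\label{eq:CC_relaxed}&e(\zeta)=0,\quad u(\zeta)\leq 0,\quad G(\zeta)\geq 0,\quad H(\zeta)\geq 0,\\
	\label{eq:CC_product}&G(\zeta)^\top H(\zeta)=0.
\end{align}
\end{subequations}
As usual, \emph{MPCC-LICQ} holds at a solution $\bar\zeta$ of \eqref{eq:CC} if the gradients of all
components of $e$, $u$, $G$, and $H$ which vanish at $\bar\zeta$ are linearly independent there.

\begin{lemma}\label{lem:MPCC}
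Let MPCC-LICQ hold at $\bar\zeta$. For each solution $\zeta$ of \eqref{eq:CC_relaxed} near $\bar\zeta$, there is a
random vector $W$ whose values solve \eqref{eq:CC}, such that
\[
	\norm{\E W-\zeta}+\E\norm{W-\zeta}^2\leq C\,G(\zeta)^\top H(\zeta),
\]
and such that $u_k(W)<0$ whenever $u_k(\zeta)<0$.
\end{lemma}
\begin{proof}
We complete the components vanishing at $\bar\zeta$ to a local $C^2$-diffeomorphism $\Theta$ and construct
a random vector $U$ by changing some coordinates of $\Theta(\zeta)$.
If $G_i(\bar\zeta)>0$, we replace the coordinate $H_i$ by $0$. This is a change by at most
$CG_i(\zeta)H_i(\zeta)$. The case $H_i(\bar\zeta)>0$ is symmetric.
If $G_i(\bar\zeta)=H_i(\bar\zeta)=0$ and $G_i(\zeta)H_i(\zeta)>0$, we replace the pair of coordinates
$(G_i,H_i)$ by the random pair from Example~\ref{ex:basic}. By \eqref{eq:coin}, we have
\[
	\norm{\E U-\Theta(\zeta)}+\E\norm{U-\Theta(\zeta)}^2\leq C\,G(\zeta)^\top H(\zeta).
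\]
All values of $U$ tend to $\Theta(\bar\zeta)$ as $\zeta\to\bar\zeta$. Hence, $W:=\Theta^{-1}(U)$ is well defined,
and the inequalities which are strict at $\bar\zeta$ are strict at $W$.
The coordinates given by $e$ and $u$ have not been changed. Thus, $W$ solves \eqref{eq:CC} and has the
stated sign property. The desired estimate follows from
\[
	W-\zeta=\Theta'(\zeta)^{-1}(U-\Theta(\zeta))+O(\norm{U-\Theta(\zeta)}^2).\qedhere
\]
\end{proof}

\begin{remark}
By Lemma~\ref{lem:MPCC} and Theorem~\ref{thm:general}, the product $G^\top H$ is a locally exact penalty on
\eqref{eq:CC_relaxed} at every local minimizer of a $C^{1,1}$-function over \eqref{eq:CC} where MPCC-LICQ holds.
In contrast to \cite{RalphWright2004}, no second-order condition is required, and the minimizer need not be
isolated.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Linear-quadratic and price-setting problems}

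We first confirm that Theorems~\ref{thm:PQ} and~\ref{thm:quadratic} apply to convex quadratic lower level
problems. This is a well-known fact, and we include the short argument.

\begin{lemma}\label{lem:QP}
Let $X$ be a polyhedral set, and let \eqref{eq:P} be given by
\[
	\min_y\{\tfrac12y^\top Qy+c(x)^\top y\,|\,Ay\leq b(x)\},
\]
where $Q$ is symmetric and positive semidefinite while $b$ and $c$ are affine.
Then \textup{\textbf{(PQ)}} holds.
\end{lemma}
\begin{proof}
A quadratic program with finite optimal value has a solution. Hence, $\varphi$ is finite precisely on the
projection of the polyhedral set of all Karush--Kuhn--Tucker (KKT) triplets $(x,y,\lambda)$.
For each polyhedron of this set, assign to $x$ the element $(y,\lambda)$ of least norm in the fiber over $x$,
if the latter is nonempty. The optimality conditions of the least norm problem show that this single-valued
map has a polyhedral graph. Thus, its domain is a finite union of polyhedra on which it is affine,
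and $\varphi$ is quadratic on each of them. The claim follows by intersecting with the constraints
$x\in X$ and $Ay\leq b(x)$.
\end{proof}

In a price-setting problem, the leader controls the cost vector of the follower.
Example~\ref{ex:basic} shows that \eqref{eq:UWSM} cannot be expected in this situation.
Nevertheless, we obtain the following result.

\begin{corollary}\label{cor:pricing}
Let $b$ and $c$ be affine, and let one of the following assumptions hold.
\begin{enumerate}
\item[(a)] The set $X$ is polyhedral, and \eqref{eq:P} is given by
	$\min_y\{c(x)^\top y+g(y)\,|\,y\in Y\}$, where $Y$ is a finite union of polyhedra on each of
	which $g$ is affine.
\item[(b)] We have $x=(x^1,x^2)$ and $X=X_1\times X_2$ with polyhedral sets $X_1$ and $X_2$, and \eqref{eq:P} is
	given by $\min_y\{c(x^1)^\top y\,|\,Ay\leq b(x^2)\}$.
\end{enumerate}
Then the barycentric error bound holds at each point of $Z$. Particularly, for each $F$ of class $C^{1,1}$,
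\eqref{eq:BPP} is partially calm at all its local minimizers.
\end{corollary}
\begin{proof}
We verify \textbf{(PQ)} and \eqref{eq:G}. For $w\in Z$ and $d\in L(w)$, a subscript $t$ indicates the components
of $w+td$, where $t\geq 0$ is small.

(a) The function $\varphi$ is the minimum of the optimal value functions of finitely many linear programs with
affinely perturbed costs. Thus, $\varphi$ is piecewise affine on the polyhedron where it is finite,
and \textbf{(PQ)} holds. The set $\Omega$ is a Cartesian product, and
\[
	r(x_t,y_0)+r(x_0,y_t)=r(x_t,y_t)-(c(x_t)-c(x_0))^\top(y_t-y_0)=O(t^2).
\]
Both terms on the left are nonnegative and piecewise affine in $t$, so they vanish for small $t$.
Hence, $d$ is a sum of two directions from $T(w)$.

(b) Here, \textbf{(PQ)} follows from Lemma~\ref{lem:QP}. The pairs $(t,\lambda)$ such that $\lambda$ solves the dual
linear program at $x_t$ form a polyhedral set. One of its polyhedra projects onto a set containing an interval
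$[0,\varepsilon]$, $\varepsilon>0$, and, thus, contains an affine path $t\mapsto(t,\lambda_t)$ over this interval.
With $s_t:=b(x^2_t)-Ay_t$, duality gives $r(w+td)=\lambda_t^\top s_t$. Therefore,
\[
	\lambda_0^\top s_t+\lambda_t^\top s_0=r(w+td)-(\lambda_t-\lambda_0)^\top(s_t-s_0)=O(t^2).
\]
Again, both terms on the left vanish. Thus, $(x^1_0,x^2_t,y_t)$ and $(x^1_t,x^2_0,y_0)$ satisfy the lower level
KKT conditions with multipliers $\lambda_0$ and $\lambda_t$, respectively. Both points belong to $Z$, so $d$ is a
sum of two directions from $T(w)$.
\end{proof}

Assumption (a) admits bounded integer variables at both levels. The next example shows that the separation of
the parameters in (b) is essential, and that \eqref{eq:G} has to be checked at nearby points.

\begin{example}
For $\min_y\{xy\,|\,0\leq y\leq x\}$ with $X:=\R$, we have $Z=[0,\infty)\times\{0\}$ and $r(x,y)=xy$.
Thus, $(1,1)\in L(0)\setminus\conv T(0)$, and partial calmness fails at $0$ for $F(x,y):=-y$.

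Next, consider $\min_y\{\frac12y^2-x_1y\,|\,x_2\leq y\leq x_3\}$ with $X:=\R^3$.
The cone $\Omega$ is generated by $\pm(1,0,0,0)$, $\pm(1,1,1,1)$, $(0,-1,0,0)$, and $(0,0,1,0)$.
These vectors lie in the cone $Z$, so \eqref{eq:G} holds at $0$. At points $w$ with $x_2<y=x_1<x_3$, however,
$T(w)$ is a hyperplane while $L(w)=\R^4$. By Theorem~\ref{thm:PQ}, partial calmness fails at $0$ for some
objective of class $C^\infty$.
\end{example}

\subsection{Lower level problems which are linear in the lower level variable}

We now allow all data to depend nonlinearly on $x$. For disjoint finite index sets $I$ and $J$ not containing $0$, let
\begin{equation}\label{eq:linear_in_y}
\begin{aligned}
	f(x,y)&:=c(x)^\top y,\qquad h_i(x,y):=a_i(x)^\top y-b_i(x),\qquad X:=\{x\,|\,g(x)\leq 0\},\\
	\Gamma(x)&:=\{y\,|\,h_i(x,y)\leq 0\ (i\in I),\ h_i(x,y)=0\ (i\in J)\},
\end{aligned}
\end{equation}
where $a_i$, $b_i$, $c$, and the vector function $g$ are twice continuously differentiable.
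In the variables $\zeta=(x,y,\lambda_0,\lambda)$, we consider the Fritz--John system
\begin{equation}\label{eq:FJ}
\begin{aligned}
	&\lambda_0c(x)+\sum\nolimits_{i\in I\cup J}\lambda_ia_i(x)=0,\quad
		\lambda_0^2+\norm\lambda^2=1,\quad h_i(x,y)=0\ (i\in J),\\
	&g(x)\leq 0,\quad\lambda_0\geq 0,\quad\lambda_i\geq 0,\ -h_i(x,y)\geq 0\ (i\in I),\quad
		\sum\nolimits_{i\in I}\lambda_ih_i(x,y)=0.
\end{aligned}
\end{equation}
This is a system of type \eqref{eq:CC} with $u:=(g,-\lambda_0)$, $G:=(\lambda_i)_{i\in I}$, and $H:=(-h_i)_{i\in I}$.
We call $\bar z\in Z$ \emph{nondegenerate} if MPCC-LICQ holds at all solutions of \eqref{eq:FJ} with $(x,y)=\bar z$.
Lower level solutions and multipliers need not be unique at such a point, and the
Mangasarian--Fromovitz constraint qualification may fail there.
The transversality argument for statement (b) below is the one familiar from
\cite{AllendeStill2013,ScholtesStoehr2001}.

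\begin{theorem}\label{thm:generic}
Let the data be given as in \eqref{eq:linear_in_y}. Then the following assertions hold.
\begin{enumerate}
\item[(a)] The barycentric error bound holds at each nondegenerate point.
\item[(b)] Let the data be of class $C^\infty$, and replace them by $a_i+\hat a_i$, $b_i+\hat b_i$, $c+\hat c$,
	and $g+\hat g$. For Lebesgue almost every choice of the constants
	$\pi=((\hat a_i),(\hat b_i),\hat c,\hat g)$, all points of $Z$ are nondegenerate.
\end{enumerate}
Particularly, outside of a null set of constants $\pi$ which does not depend on $F$, \eqref{eq:BPP} is partially
calm at all its local minimizers for each $F$ of class $C^{1,1}$.
\end{theorem}
\begin{proof}
(a) Suppose that $\bar z$ is nondegenerate and that points $z^k=(x^k,y^k)\in\Omega$ satisfy $z^k\to\bar z$ as well as
$\Delta(z^k)>k\,r(z^k)$. Due to $\bar z\in Z$, we have $\Delta(z^k)\to 0$ and, thus, $r(z^k)\to 0$.
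Since $\varphi(x^k)$ is finite, linear programming duality yields $\nu^k$ with $\nu^k_i\geq 0$ for $i\in I$ and
\[
	c(x^k)+\sum\nolimits_{i\in I\cup J}\nu^k_ia_i(x^k)=0,\qquad
	r(z^k)=-\sum\nolimits_{i\in I}\nu^k_ih_i(z^k).
\]
Set $(\lambda^k_0,\lambda^k):=(1,\nu^k)/\norm{(1,\nu^k)}$ and $\zeta^k:=(z^k,\lambda_0^k,\lambda^k)$.
Then $\zeta^k$ satisfies all conditions in \eqref{eq:FJ} except possibly the last one, and we have
\[
	\lambda_0^k>0,\qquad 0\leq G(\zeta^k)^\top H(\zeta^k)\leq r(z^k).
\]
Along a subsequence, $\zeta^k$ converges to a solution of \eqref{eq:FJ} with $(x,y)=\bar z$.
For large $k$, we apply Lemma~\ref{lem:MPCC} to $\zeta^k$. All values of the resulting random vector solve
\eqref{eq:FJ} and have a positive component $\lambda_0$. Hence, their $(x,y)$-components satisfy the lower level
KKT conditions and belong to $Z$. Projecting onto these components, we find $\Delta(z^k)\leq Cr(z^k)$,
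which is a contradiction.

(b) Fix $K_1\subset\{0\}\cup I$, $K_2\subset I$, and a set $K_3$ of components of $g$. Let $\mathcal M$ be the
manifold of all $\zeta$ with $\lambda_0^2+\norm\lambda^2=1$ and $\lambda_i=0$ for $i\in K_1$.
Using the shifted data, define
\[
	\Psi(\zeta,\pi):=\Bigl(\lambda_0c(x)+\sum\nolimits_{i\in I\cup J}\lambda_ia_i(x),\
	(h_i(x,y))_{i\in K_2\cup J},\ (g_k(x))_{k\in K_3}\Bigr),\qquad\zeta\in\mathcal M.
\]
The derivative of $\Psi$ with respect to $\pi$ is surjective. Indeed, the first block is controlled by $\hat c$ or
some $\hat a_i$ because of $(\lambda_0,\lambda)\neq 0$. The remaining blocks are controlled by $(\hat b_i)$ and
$\hat g$, which do not enter the first one. By the parametric transversality theorem, see
\cite[Section~2.3]{GuilleminPollack1974}, $0$ is a regular value of $\Psi(\cdot,\pi)$ on $\mathcal M$ for almost
every $\pi$. The functions defining $\mathcal M$ have linearly independent gradients. Thus, MPCC-LICQ holds at
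all solutions of \eqref{eq:FJ} whose active inequalities are given by $K_1$, $K_2$, and $K_3$.
There are only finitely many choices of these sets, so (b) follows.
The final assertion is a consequence of Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
If the coefficients $a_i$ must not be perturbed, shifting only $b_i$, $c$, and $g$ still gives MPCC-LICQ at all
solutions of \eqref{eq:FJ} with $\lambda_0>0$, by the same argument. Hence, for almost every such shift, all points
of $Z$ where the lower level Mangasarian--Fromovitz constraint qualification holds are nondegenerate.
Let us also note that the exceptional set in Theorem~\ref{thm:generic} can be nonempty, as shown by the
counterexample of \cite{MehlitzMinchenkoZemkoho2021} with lower level problem $\min_y\{-x^2y\,|\,0\leq y\leq 1\}$.
\end{remark}

\subsection{Necessity of a polyhedral lower level}

All lower level problems for which we established partial calmness in this section are piecewise linear in $y$.
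Our last result shows that this is no coincidence. Let $\psi\colon\R^n\to\R\cup\{+\infty\}$ be proper, lower
semicontinuous, and convex, and consider
\begin{equation}\label{eq:tilt}
	\min_y\{\psi(y)-x^\top y\,|\,y\in\dom\psi\},\qquad X:=\R^n.
\end{equation}
Here, $Z=\{(x,y)\,|\,x\in\partial\psi(y)\}$, and $r$ is the Fenchel--Young gap.
Recall that $\psi$ is called polyhedral if its epigraph is a polyhedron.

\begin{theorem}\label{thm:converse}
Let \eqref{eq:P} be given by \eqref{eq:tilt}, and let $\psi$ be semialgebraic.
Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] For each strongly convex quadratic $F$, \eqref{eq:BPP} is partially calm at all its local minimizers.
\item[(b)] The barycentric error bound holds at each point of $Z$.
\item[(c)] The function $\psi$ is polyhedral.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:pricing}\,(a) and Theorem~\ref{thm:general} give (c)$\Longrightarrow$(b)$\Longrightarrow$(a).
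Let (a) hold, and let $p$ be the proximal mapping of $\psi$. It is a continuous gradient mapping, and
$u\mapsto(u-p(u),p(u))$ maps $\R^n$ onto $Z$ with inverse $(x,y)\mapsto x+y$, see
\cite[Theorem~31.5]{Rockafellar1970}. Since $p$ is semialgebraic, it is twice continuously differentiable on
finitely many connected open sets $U_k$ whose union is dense, see \cite[Chapters~2 and~9]{BochnakCosteRoy1998}.

We first show that the symmetric matrix $P:=p'(u)$ is a projector for each $u\in U_k$.
Fix a vector $v$, and let $(x_t,y_t)\in Z$ correspond to $u+tv$. Near $w:=(x_0,y_0)$, the set $Z$ is a
$C^2$-manifold with tangent space $\mathcal T:=\{(v'-Pv',Pv')\,|\,v'\in\R^n\}$.
The points $z_t:=(x_0,y_t)\in\Omega$ satisfy $z_t=w+t(0,Pv)+O(t^2)$ and
\[
	r(z_t)=\psi(y_t)-\psi(y_0)-x_0^\top(y_t-y_0)\leq(x_t-x_0)^\top(y_t-y_0)=O(t^2).
\]
If $(0,Pv)\notin\mathcal T$, choose $\xi\perp\mathcal T$ with $\xi^\top(0,Pv)<0$. For large $M$, the point $w$ is a
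local minimizer of $F(z):=\xi^\top(z-w)+M\norm{z-w}^2$ over $Z$. However, for each $\kappa$, we have
$F(z_t)+\kappa r(z_t)<0$ for small $t>0$, contradicting (a).
Hence, there is $v'$ with $v'=Pv'=Pv$, which gives $P^2v=Pv$.

Next, we show that $P$ is constant on $U_k$. The trilinear form $\mathcal B(v^1,v^2,v^3):=p''(u)[v^1,v^2]^\top v^3$ is
symmetric because $p$ is a gradient. Differentiating $P^2=P$ yields
\[
	\mathcal B(v^1,Pv^2,v^3)+\mathcal B(v^1,v^2,Pv^3)=\mathcal B(v^1,v^2,v^3).
\]
Thus, $\mathcal B$ vanishes if two arguments lie in the range of $P$ or two arguments lie in its kernel.
Among three vectors taken from these two complementary subspaces, two belong to the same one.
Hence, $\mathcal B=0$.

Consequently, $p$ is affine on $\cl U_k$, and its linear part is an orthogonal projector. Any two points
$(x,y),(x',y')\in Z$ which correspond to points of $\cl U_k$ therefore satisfy $(x-x')^\top(y-y')=0$.
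The subgradient inequalities give $\psi(y)=\psi(y')+(x')^\top(y-y')$. Fixing $(x',y')$, we see that $\psi$ agrees
on $p(\cl U_k)$ with an affine minorant $\ell_k$.

It remains to study $\dom\psi$. The mapping $p$ is a continuous selection of finitely many affine mappings.
Choose finitely many hyperplanes outside of which no two distinct ones among these mappings coincide.
Then $p$ is affine on each closed cell of this arrangement, so $p(\R^n)=\dom\partial\psi$ is a polyhedral set.
It is closed and dense in $\dom\psi$ and, thus, equals $\dom\psi$. Being a convex polyhedral set, $\dom\psi$ is a
polyhedron, see \cite[Theorem~19.6]{Rockafellar1970}. On this polyhedron, we have $\psi=\max_k\ell_k$, which proves (c).
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For smooth upper level objectives, partial calmness is governed by a barycentric error bound which is strictly
weaker than the Lipschitzian bounds provided by weak sharp minima or R-regularity.
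For piecewise quadratic gaps, we reduced this bound to finitely many inclusions of polyhedral cones and obtained
necessary and sufficient conditions for partial calmness.
It turned out that partial calmness is inherent in polyhedral price-setting problems and typical for lower level
problems which are linear in the lower level variable, whereas curvature of a linearly perturbed convex
semialgebraic lower level problem always destroys it for some quadratic objective.

For general nonlinear data, Theorem~\ref{thm:general} is exact but not stated in terms of initial problem data.
We leave open whether the linear independence assumption in Theorem~\ref{thm:generic}\,(a) can be replaced by a
constant rank condition together with a nonlinear version of \eqref{eq:G}.

\end{document}
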